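# Moore determinants and the Steenrod algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d=\sum_{i=1}^n(2^{\lambda_i}-1)$, where $\lambda_1>\dots>\lambda_n\ge0$. Walker and Wood proved that the cohits $\mathbf Q^d(n)$ of $\mathbb F_2[x_1,\dots,x_n]$ under the Steenrod algebra are spanned by monomials indexed by the semistandard Young tableaux of shape $\lambda$. We find all the relations among these monomials, for every $n$ and every such $\lambda$. Replacing each column by a Moore determinant identifies $\mathbf Q^d(n)$ with the sections of a line bundle on a union of strata in a blow-up of projective space. This gives a closed formula for $\dim\mathbf Q^d(n)$, and decides when the dual of $\mathbf Q^d(n)$ is generated by a spike.

## 1 Introduction

The polynomial algebra $\mathbf P(n)=\mathbb F_2[x_1,\dots,x_n]$ carries commuting actions of $G=GL(n,\mathbb F_2)$ and the mod 2 Steenrod algebra. A polynomial is *hit* if it has the form $\sum_{i>0}\mathrm{Sq}^i(f_i)$. The *hit problem* asks for the quotient $\mathbf Q^d(n)$ of $\mathbf P^d(n)$ by the hit polynomials. Its dual $\mathbf K^d(n)$ consists of the linear forms which vanish on hit polynomials.

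A degree $d$ is *row-regular* if $d=\sum_{i=1}^n(2^{\lambda_i}-1)$ with $\lambda_1>\dots>\lambda_n\ge 0$. The main theorem of Walker and Wood [17] says that $\mathbf Q^d(n)$ is then spanned by the semistandard blocks of shape $\lambda$. The resulting bound is exact for the staircase $\rho=(n-1,\dots,1,0)$, where $\mathbf Q^d(n)$ is the Steinberg representation, but it tends to infinity with $d$. They asked for a closer estimate which is bounded in $d$, and for a description of $\mathbf K^d(n)$ in relation to the ring of lines.

We determine $\mathbf Q^d(n)$ in every row-regular degree. A *gap* of $\lambda$ is an integer between $\lambda_n$ and $\lambda_1$ which is not a part. Let $k_1<\dots<k_r$ be the gaps, and let $s_j$ be the number of parts less than $k_j$. Write $\gamma_m=2^{\binom m2}$, and use square brackets for Gaussian binomial and multinomial coefficients at $q=2$. For $b\ge k\ge1$ put
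$$g(b,k)=\sum_{e=0}^{k-1}(-1)^e\gamma_e\begin{bmatrix}b\\e\end{bmatrix}\binom{2^{k-e}-2}{b-1},$$
and put $g(0,0)=1$ and $g(b,0)=0$ for $b>0$. The following is the numerical form of our main result, Theorem 4.4.

**Theorem 1.1.** *In every row-regular degree,*
$$\dim\mathbf Q^d(n)=\sum_c\begin{bmatrix}n\\c_1-c_0,\dots,c_r-c_{r-1},\,n-c_r\end{bmatrix}\gamma_{n-c_r}\prod_{j=1}^r g(c_j-c_{j-1},\,s_j-c_{j-1}),$$
*where $c_0=0$ and the sum is over all $s_1\le c_1\le s_2\le c_2\le\dots\le s_r\le c_r\le n$.*

**Corollary 1.2.** *Let $d$ be row-regular.*

1. *The space $\mathbf K^d(n)$ is spanned by the $G$-translates of the form dual to the spike $\prod x_i^{2^{\lambda_i}-1}$ if and only if there is no $i$ with $\lambda_i-\lambda_{i+1}=2$ and $\lambda_{i+1}-\lambda_{i+2}=1$. In that case $\mathbf Q^d(n)$ is parabolically induced from a tensor product of Steinberg modules, one for each maximal run of consecutive parts.*
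2. *If all $\lambda_i-\lambda_{i+1}\ge2$, then $\mathbf Q^d(n)$ is the permutation module on complete flags, of dimension $\prod_{i=1}^n(2^i-1)$.*
3. *If $\lambda_n=0$ and $\lambda_{n-1}\ge2$, then $\dim\mathbf Q^d(n)=(2^n-1)\dim\mathbf Q^d(n-1)$.*
4. *If $\lambda=(n,n-2,n-3,\dots,0)$, then the semistandard blocks form a basis.*

**Example 1.3.** For $n=5$, the partitions with $\lambda_5=0$ and one gap give the following values.

| $\lambda$ | $(5,3,2,1,0)$ | $(5,4,2,1,0)$ | $(5,4,3,1,0)$ | $(5,4,3,2,0)$ |
|---|---|---|---|---|
| $d$ | 42 | 50 | 54 | 56 |
| $\dim\mathbf Q^d(5)$ | 2520 | 3115 | 2790 | 1984 |

For $n=4$ the formula reproduces all the row-regular entries in Sum's table [15, Theorem 1.4].

Earlier exact results for general $n$ mostly require widely separated parts. Following Crabb–Hubbuck [2], Repka–Selick [14] and Nam [12], Sum [15] proved the formula in (3) when $\lambda_{n-1}\ge n-1\ge3$. He obtained the dimension in (2) when $\lambda_i-\lambda_{i+1}\ge\max(i,2)$ for all $i$. His recursion also allows $\lambda_{n-2}=\lambda_{n-1}$, which we do not treat. His recent announcement for five variables [16] leaves open cases with small differences, and Phuc–Danchev [13] give general upper and lower bounds. Walker and Wood [18] calculated the submodule of $\mathbf K^d(n)$ generated by the spike, and Hai [7] reproved their Steinberg theorem and extended it to all finite fields.

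The theorem of [17] is stated for degrees with a unique descending $\omega$-vector. For $n\ge5$ and $d\ge3$ these are exactly the row-regular degrees: if two parts are equal, a second expression for $d+n$ as a sum of $n$ powers of 2 can be found by merging two equal powers and splitting another. We make no claim about other degrees.

Section 2 attaches to a block a section of a line bundle. Section 3 finds the relations among such sections by a branching rule. Section 4 shows that the Steenrod algebra realizes these relations, first for $\rho$ and then by introducing one gap at a time. Section 5 deduces Theorem 1.1 and Corollary 1.2.

Several ingredients come from elsewhere. The variety we use compactifies a Deligne–Lusztig variety [4], and line bundles on it were studied by Große-Klönne [6]. Induction by pushing forward along curves is used for tautological bundles of matroids by Eur [5]. The truncated algebra in Lemma 4.1 occurs, over the ground field, in Meyer–Smith [10] and Hai [7]. Multiplication by a spike in a new variable is a familiar device; see Mothebe–Uys [11].

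## 2 Binary blocks and Moore determinants

Write a monomial as $B=\prod_{c\ge0}x_{I_c}^{2^c}$, where $x_I=\prod_{i\in I}x_i$. The sets $I_c$ are the columns of its binary block, and $\omega(B)=(|I_0|,|I_1|,\dots)$. The *left order* on these vectors is the lexicographic order. Let $p(c)$ be the number of parts of $\lambda$ which are at most $c$. We call $B$ a *$\lambda$-block* if $|I_c|=n-p(c)$ for all $c$.

**Theorem 2.1** (Walker–Wood [17, Proposition 3.14, Theorems 3.15 and 1.1]). *Let $d$ be row-regular. The semistandard $\lambda$-blocks span $\mathbf Q^d(n)$, and every monomial of degree $d$ which is left lower than the $\lambda$-blocks is hit. For $\lambda=\rho$, the cohits form the Steinberg module, of dimension $\gamma_n$.*

We also use Kameko's linear map $\psi$, which sends $x_1\cdots x_nf^2$ to $f$ and all other monomials to $0$. It preserves hit polynomials. If $\lambda_n>0$, it identifies the cohits for $\lambda$ with those for $(\lambda_1-1,\dots,\lambda_n-1)$ [8].

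Let $V=\mathbf P^1(n)$, and let $h_1,\dots,h_n$ be the basis of $V^*$ dual to the $x_i$. Let $X=X_n=X(V)$ be obtained from the projective space with coordinates $h_i$ by blowing up all $\mathbb F_2$-rational linear subspaces, in order of increasing dimension. Write $H$ for the hyperplane class. We use the following standard facts [3, 9].

- The variety $X$ is smooth. Each subspace $0\ne\Gamma\subsetneq V$ gives a divisor $D_\Gamma\cong X(\Gamma)\times X(V/\Gamma)$. These cross normally, and meet exactly when the subspaces form a chain. We write $D_z=\sum_{\dim\Gamma=z}D_\Gamma$ and $D=\sum_zD_z$.
- There is a cover by charts indexed by the ordered bases $u_1,\dots,u_n$ of $V^*$. On such a chart $u_{z+1}/u_z$ is an equation for $D_z$, and adding later basis vectors to $u_i$ multiplies it by a unit.

For an $s$-dimensional subspace $A\subseteq V^*$, let $\Delta_A$ be the product of its non-zero elements. This equals the *Moore determinant* $\det(v_i^{2^j})_{1\le i\le s,\,0\le j<s}$ of any basis $v_1,\dots,v_s$ of $A$. On a chart, $\Delta_A$ is a unit times $u_{i_1}^{2^{s-1}}u_{i_2}^{2^{s-2}}\cdots u_{i_s}$ for some $i_1<\dots<i_s$. It is therefore a multiple of $\Delta_{A_s}$, where $A_s=\langle u_1,\dots,u_s\rangle$.

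Put $\ell_j=\sum_ih_i^{2^j}x_i$. The Moore determinants are the Plücker coordinates of $\langle\ell_0,\dots,\ell_{s-1}\rangle$, so this span extends to a subbundle $U_s\subseteq V\otimes\mathcal O_X$. The line bundle $L_s=\det U_s^*$ is generated by the $\Delta_A$, and
$$L_s\cong\mathcal O\Big((2^s-1)H-\sum_{z<s}(2^{s-z}-1)D_z\Big).\tag{2.1}$$
Both $L_0$ and $L_n$ are trivial. The same local formula describes $U_s$ along $D_\Gamma$, where $\dim\Gamma=z$. For $s\le z$ it is the bundle $U_s$ of $X(\Gamma)$. For $s\ge z$ it is the inverse image of the bundle $U_{s-z}$ of $X(V/\Gamma)$.

Let $W_s\subseteq V^*\otimes\mathcal O$ be the annihilator of $U_s$, and put $Y_s=W_s/W_{s+1}\cong L_{s+1}L_s^{-1}$. From (2.1),
$$L_sL_{s'}(-D_s-\dots-D_{s'})\cong L_{s-1}^2Y_{s'}\qquad(1\le s\le s'<n).\tag{2.2}$$
Finally, put
$$R=L_1\cdots L_{n-1},\qquad \mathrm{St}_n=H^0(R),\qquad N_s=H^0(R\otimes W_s)\subseteq \mathrm{St}_n\otimes V^*.$$

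**Definition 2.2.** Let $L_\lambda=RL_{s_1}\cdots L_{s_r}=\prod_{c<\lambda_1}L_{p(c)}$. For a $\lambda$-block $B$, put
$$\Delta(B)=\prod_{c<\lambda_1}\Delta_{\langle h_i\,:\,i\notin I_c\rangle}\in H^0(L_\lambda),$$
and extend $\Delta$ linearly. For $1\le j<r$ put $D_{[j]}=\sum_{s_j\le z\le s_{j+1}}D_z$. Let $Z_\lambda=\bigcap_jD_{[j]}$, with $Z_\lambda=X$ if $r\le1$.

The factor of $\Delta(B)$ belonging to column $c$ is the image of $x_{I_c}$ in $\det(V/U_{p(c)})=L_{p(c)}$. The scheme $Z_\lambda$ is reduced, since it is locally defined by squarefree monomials. A stratum $\bigcap_{z\in J}D_z$ divides the parts of $\lambda$, counted from the smallest, into consecutive segments. It lies in $Z_\lambda$ exactly when each segment has at most one gap.

## 3 A branching rule

Let $V^+=V\oplus\mathbb F_2y$, and let $t$ be the coordinate dual to $y$. Objects attached to $V^+$ carry a superscript $+$.

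The projection $V^+\to V$ induces a morphism $\pi\colon X^+\to X$. The divisor $E=D_{\mathbb F_2y}$ and the divisors $t=u$, for $u\in V^*$, map isomorphically to $X$. Every other $D_\Gamma$ maps onto $D_{\pi\Gamma}$, by $\pi\times1$ if $y\in\Gamma$ and by $1\times\pi$ otherwise. The fibres have dimension at most one.

A projective birational morphism of smooth varieties over a perfect field has no higher direct images of the structure sheaf [1]. Since $X^+$ maps birationally to a $\mathbb P^1$-bundle over $X$, we have $\mathbf R\pi_*\mathcal O=\mathcal O$. Consequently $\mathbf R^1\pi_*$ vanishes on any coherent sheaf which is generated by its sections locally over $X$.

Let $D_z^y$ be the sum of the $D_\Gamma$ with $y\in\Gamma$ and $\dim\Gamma=z$. For $1\le s\le n$ put $E_s=\sum_{z\le s}2^{s-z}D_z^y$. Then
$$E_{s+1}=E_1+\dots+E_s+\sum_{z\le s+1}D_z^y\qquad(s<n).\tag{3.1}$$
Comparing orders of Moore determinants gives $\pi^*L_s=L_s^+(-E_s)$. These determinants generate the ideal on which $y\in U_s^+$. Evaluation at $y$ therefore gives an exact sequence
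$$0\to\pi^*W_s\to W_s^+\to\mathcal O(-E_s)\to0.\tag{3.2}$$

We have $R^+=\pi^*R\,(E_1+\dots+E_n)$. Put $S=\pi_*R^+$ and $G_s=\pi_*R^+(-E_s)$. The corresponding sheaves $\mathbf R^1\pi_*$ vanish, and by (3.2) so does $\mathbf R^1\pi_*(R^+\otimes W_s^+)$.

Sections of $S$ are polynomials in $t$. The group $V^*$ acts on them by the translations $T_u\colon t\mapsto t+u$. Let $\mathfrak a$ be the augmentation ideal of its group algebra, and let $\mathrm{gr}$ refer to the $\mathfrak a$-adic filtration. The associated graded algebra is the exterior algebra $\Lambda=\Lambda(V^*)$. Put $\Phi(t)=\prod_{u\in V^*}(t+u)$.

**Lemma 3.1.**

1. *The local sections of $S$ are the polynomials $f=\sum_uf_u\Phi(t)/(t+u)$, with the $f_u$ sections of $R$. Thus $S$ is free over the group algebra and $\mathrm{gr}\,S=R\otimes\Lambda$.*
2. *The subsheaf $G_s$ consists of the $f$ of degree less than $2^n-2^{s-1}$, and $\mathrm{gr}\,G_s=R\otimes(W_{s-1}\wedge\Lambda)$.*
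3. *For $s<n$, every $f$ of degree at most $2^n-2^s$ is a section of $R^+(-E_1-\dots-E_s)$.*

*Proof.* Over a chart, put $\tau_s=\Delta_{\langle A_{s-1},t\rangle}/\Delta_{A_s}$. This is a section of $\mathcal O(E_s)$, and an additive polynomial in $t$ of degree $2^{s-1}$. Its values at the elements of $V^*$ are regular, they vanish on $A_{s-1}$, and $\tau_s(u_s)=1$. Viewed as linear functions on $V^*$, the $\tau_s$ therefore form a basis of $V\otimes\mathcal O$, and the first $s$ span $U_s$.

It follows that the products $\tau^\varepsilon$, for $\varepsilon\in\{0,1\}^n$, form a basis of the $\mathcal O$-valued functions on $V^*$. Those with at most $n-i$ factors span the $i$th step of the $\mathfrak a$-adic filtration.

Each $\tau^\varepsilon$ is a section of $\mathcal O(E_1+\dots+E_n)$. Conversely, any section has degree less than $2^n$, and has regular values at $t=u$ because that divisor misses every $E_s$. So the $\tau^\varepsilon$ form a basis of the direct image, and Lagrange interpolation gives (1).

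The $\tau^\varepsilon$ have distinct degrees. Such a product has degree less than $2^n-2^{s-1}$ exactly when it omits some $\tau_i$ with $i\ge s$. It then lies in $G_i\subseteq G_s$. Conversely, sections of $G_s$ satisfy the degree bound on the generic fibre. The class of $\tau^\varepsilon$ in $\Lambda\otimes\mathcal O$ is the product of the dual basis vectors with the omitted indices. This proves (2).

In (3), the only additional basis element beyond those of $G_{s+1}$ is $\tau_{s+1}\cdots\tau_n$, so the claim follows from (3.1). ∎

The class of $f$ in $\mathrm{gr}^0S$ is $\bar f=\sum f_u$, the coefficient of $t^{2^n-1}$. If $\bar f=0$, its class in $\mathrm{gr}^1S$ is $f^\flat=\sum f_u\otimes u$.

Write a section of $\pi_*(R^+\otimes W_s^+)$ as $\nu=\nu_x+\nu_yy^*$, with $\nu_x\in S\otimes V^*$ and $\nu_y\in G_s$. Let $\bar\nu$ be the class of $\nu_x$ modulo $\mathfrak a$. The defining equations are $\nu_x(\ell_j)=\nu_yt^{2^j}$ for $j<s$. Dividing by $\Phi(t)$ and comparing coefficients of $t^{-1}$ gives
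$$\bar\nu-\nu_y^\flat\in R\otimes W_s.\tag{3.3}$$
The translations act by
$$(T_u\nu)_y=T_u\nu_y,\qquad (T_u\nu)_x=T_u\nu_x+T_u\nu_y\otimes u.\tag{3.4}$$

**Theorem 3.2.** *Let $0\le a_1,\dots,a_r\le n$, and let $\mathcal T=\bigotimes_j\Lambda(U_{a_j}^*)$.*

1. *$H^i(R\otimes\mathcal T)=0$ for $i>0$.*
2. *The map $\mathrm{St}_n\otimes\Lambda^{\otimes r}\to H^0(R\otimes\mathcal T)$ is onto. Its kernel is generated over $\Lambda^{\otimes r}$ by the spaces $N_{a_j}$, placed in the $j$th factor.*
3. *$\mathrm{St}_n$ has dimension $\gamma_n$, and is spanned by the $\Delta(B)$ for $\rho$-blocks $B$.*

*Proof.* The case $n=1$ is trivial. We assume the theorem for $V$ and prove it for $V^+$.

The space $\mathrm{St}_{n+1}=H^0(S)$ is free over the group algebra, and equals $\mathrm{St}_n$ modulo $\mathfrak a$. The span of the products of Moore determinants is stable under translation, and maps onto $\mathrm{St}_n$ because $\Delta_{\langle A,t\rangle}$ has leading coefficient $\Delta_A$. Nakayama's lemma gives (3).

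By the inductive hypothesis, $R\otimes W_s$ and $R\otimes(W_{s-1}\wedge\Lambda)$ have no higher cohomology, and the sections of the latter are $N_{s-1}\wedge\Lambda$. Hence, for $1\le s\le n$,
$$\mathrm{gr}\,H^0(G_s)=N_{s-1}\wedge\Lambda,\tag{3.5}$$
and the sequence
$$0\to H^0(S\otimes W_s)\to N_s^+\xrightarrow{\ \nu\mapsto\nu_y\ }H^0(G_s)\to0\tag{3.6}$$
is exact. Together with (3.3), these show that
$$\nu\mapsto\bar\nu\ \text{ maps }N_s^+\text{ onto }N_{s-1}.\tag{3.7}$$
The analogous statements for local sections hold by Lemma 3.1 and (3.2).

Factors with $a_j=0$ or $n+1$ may be discarded, so assume $1\le a_1\le\dots\le a_r\le n$. Let $M$ be the module with the generators and relations in (2) for $V^+$, and let $\mathcal F=\pi_*(R^+\otimes\mathcal T^+)$. The kernel of $\Lambda(V^{+*})^{\otimes r}\otimes\mathcal O\to\mathcal T^+$ is a quotient of a sum of bundles $W_{a_j}^+$. Since $\mathbf R^1\pi_*$ is right exact, $\mathcal F$ is a quotient of $S\otimes\Lambda(V^{+*})^{\otimes r}$, and $\mathbf R^1\pi_*(R^+\otimes\mathcal T^+)=0$.

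We filter $M$ and $\mathcal F$ in the same way. Let $y_j^*$ be the copy of $y^*$ in factor $j$, and put $y_J^*=\prod_{j\in J}y_j^*$. Order the subsets $J\subseteq\{1,\dots,r\}$ by increasing $\sum_{j\in J}2^{-j}$. Filter first by adjoining the multiples of $y_J^*$ in this order, and then filter each quotient $\mathfrak a$-adically.

The resulting $J$-piece of $M$ is a quotient of $\mathrm{St}_n\otimes\Lambda\otimes\Lambda^{\otimes r}$, where the extra factor, numbered $0$, comes from $\mathrm{gr}\,S$. We claim that it satisfies the relations $N_{b_j}$ in factor $j$, where
$$(b_0,\dots,b_r)=\begin{cases}(n,a_1,\dots,a_r),&J=\varnothing,\\ (a_m-1,\ a_1,\dots,a_{m-1},\ a_m-1,\dots,a_r-1),&m=\min J.\end{cases}$$

The first term of (3.6) supplies the relations $N_{a_j}$ in factor $j$ for every $J$. Now let $m=\min J$. Each $\nu\in N_{a_j}^+$ gives the relation $\nu_x^{(j)}=\nu_yy_j^*$, where the superscript indicates the factor. Taking $j=m$ shows that $H^0(G_{a_m})y_J^*$ lies in an earlier step of the filtration. By (3.5), this gives the relations in factor $0$.

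Let $j\ge m$ and $\nu\in N_{a_j}^+\subseteq N_{a_m}^+$. If $j\in J$, then $\nu_x^{(j)}y_J^*=0$. If $j\notin J$, then $\nu_x^{(j)}y_m^*=\nu_x^{(m)}y_j^*$, so $\nu_x^{(j)}y_J^*$ lies in an earlier step. By (3.4), the set of these $\nu_x$, taken modulo $H^0(G_{a_m})\otimes V^*$, is stable under translation of $S$ alone. By (3.7), it reduces modulo $\mathfrak a$ onto $N_{a_j-1}$. This proves the claim.

The same argument with local sections shows that the $J$-piece of $\mathcal F$ is a quotient of $R\otimes\bigotimes_{j=0}^r\Lambda(U_{b_j}^*)$. Put $a=\sum a_j$. The ranks of these bundles add up to
$$2^a\Big(2^n+\sum_m2^{a_m-2}\Big).$$
On the generic fibre $\mathbb P^1$, the bundle $R^+$ has degree $2^n-1$, and $\Lambda(U_s^{+*})$ has rank $2^s$ and degree $2^{2s-2}$. By Riemann–Roch, the displayed number is the rank of $\mathcal F$. So all the quotient maps are generically injective, and hence are isomorphisms.

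By induction the pieces of $\mathcal F$ have no higher cohomology, which proves (1). Their spaces of sections have exactly the generators and relations just found for the pieces of $M$. Thus $M\to H^0(\mathcal F)$ is an isomorphism on each piece, which proves (2). ∎

**Corollary 3.3.** *Let $L$ be the product of $R$ with any number of bundles $L_a$.*

1. *$H^0(L)$ is spanned by products of Moore determinants. The space $H^0(L\otimes W_s)$ is spanned by products of elements of $N_s$ with Moore determinants.*
2. *If $\mathcal B$ is a tensor product of $c$ bundles of the form $W_s$ or $Y_s$, then $H^i(L\otimes\mathcal B)=0$ for $i\ge\max(1,c-1)$.*
3. *For a bundle $L^+$ of the same kind on $X^+$, evaluation at $y$ maps $H^0(L^+\otimes W_s^+)$ onto $H^0(L^+(-E_s))$.*

*Proof.* Part (1) follows from Theorem 3.2 applied to $L$ and $L\otimes U_s^*$.

For (2), the sequences $0\to W_{s+1}\to W_s\to Y_s\to0$ reduce us to a product of bundles $W_s$. Resolve each by $V^*\to U_s^*$. By Theorem 3.2, the cohomology is that of a complex with terms $M/\sum_{j\in J}K_j$ in degree $|J|$. Here $M=H^0(L)\otimes(V^*)^{\otimes c}$, and $K_1,\dots,K_c$ are subspaces of $M$.

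Such a complex is exact in degree $c$ if $c\ge1$. It is also exact in degree $c-1$ if $c\ge2$. Indeed, modulo boundaries a cycle lies in the component omitting $c$. There it is represented by an element of $K_c$, and so it is the boundary of that element placed in the component omitting $1$ and $c$.

For (3), the filtration of $\mathcal F$ above and the surjectivity in Theorem 3.2 give $H^1(\mathcal F\otimes W_s)=0$. Since $\pi_*L^+$ is a summand of a sheaf $\mathcal F$, we can apply (3.2). ∎

**Proposition 3.4.** *Restriction $H^0(L_\lambda)\to H^0(Z_\lambda,L_\lambda)$ is onto, with kernel $\sum_{j<r}H^0(L_\lambda(-D_{[j]}))$.*

*Proof.* The ideal of $Z_\lambda$ is locally monomial, so it has a Taylor resolution. The $c$th term, for $c\ge1$, is a sum of bundles $\mathcal O(-D')$, where $D'$ is the reduced union of $c$ of the $D_{[j]}$. The corresponding intervals merge into at most $c$ disjoint intervals $[s_i,s_{i'}]$ with $i<i'$.

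By (2.2), $L_\lambda(-D')$ is a bundle $L$ as in Corollary 3.3 times at most $c$ bundles $Y_s$. Its cohomology therefore vanishes in degrees at least $\max(1,c-1)$. Breaking the resolution into short exact sequences gives both assertions. ∎

## 4 The hit problem for the Steenrod algebra

We begin with $\lambda=\rho$, whose degree is $d_n=2^n-n-1$.

**Lemma 4.1.** *There is a $G$-map $\varphi\colon\mathbf P^{d_n}(n)\to\mathrm{St}_n$ whose kernel is the space of hit polynomials, and which agrees with $\Delta$ on $\rho$-blocks. If $1\le s\le n$ and $\deg f=d_n-2^{s-1}$, then the linear map*
$$\nu_s(f)\colon v\mapsto\varphi(v^{2^{s-1}}f)\qquad(v\in V)$$
*belongs to $N_s$.*

*Proof.* Let $K$ be the perfect closure of $\mathbb F_2(h_1,\dots,h_n)$. The elements $z_j=\ell_{-j}$, for $0\le j<n$, form a basis of $V\otimes K$. Let $\delta$ be its determinant. Put $q_j=z_j^{2^j}=\sum_ih_ix_i^{2^j}$.

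The quotient $(\mathbf P(n)\otimes K)/(q_0,\dots,q_{n-1})$ is a finite graded Hopf algebra in which the $x_i$ are primitive. Its top degree is $d_n$, and is spanned by $\zeta=\prod z_j^{2^j-1}$. Let $\int$ denote the coefficient of $\zeta$. For degree reasons it is translation invariant, so it spans the one-dimensional space of integrals.

The total square, extended $K$-linearly, sends $q_j$ to $q_j+q_{j+1}$, and $q_n$ lies in the ideal. It therefore induces a Hopf algebra automorphism, which is the identity in the top degree. Hence it preserves $\int$, and so $\int$ vanishes on hit polynomials. Put $\varphi=\delta^{2^{n-1}-1}\int$. This is independent of the basis of $V$.

For a $\rho$-block, comparison of binary digits shows that $\zeta$ arises only by taking the term $z_{c+1}\cdots z_{n-1}$ from each $x_{I_c}$. By Jacobi's formula for complementary minors, the $2^c$th power of its coefficient is $\Delta_{\langle h_i:\,i\notin I_c\rangle}/\delta^{2^c}$. Thus $\varphi(B)=\Delta(B)$. By Theorems 2.1 and 3.2(3), $\varphi$ induces an isomorphism $\mathbf Q^{d_n}(n)\cong\mathrm{St}_n$.

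Finally, $\nu_s(f)(\ell_j)=\varphi(q_{s-1-j}^{2^j}f)=0$ for $j<s$. ∎

**Proposition 4.2.** *For $1\le s\le n$, every element of $N_s$ has the form $\nu_s(f)$.*

*Proof.* Since $N_n=0$, the cases $s=n$ are trivial. We assume the result for $V$ and prove it for $V^+$ and $1\le s\le n$.

Let $N_s'\subseteq N_s^+$ consist of the $\nu_s^+(f)$. Let $F_s\subseteq H^0(G_s)$ consist of their $y$-components $\varphi^+(y^{2^{s-1}}f)$. Both spaces are stable under translation. Also $F_{s+1}\subseteq F_s$, where $F_{n+1}=0$. We have
$$\overline{\varphi^+(f)}=\varphi\big(\psi(f|_{y=0})\big),\tag{4.1}$$
because both sides vanish on hit polynomials and they agree on staircase blocks.

First, every $\eta\in N_{s-1}$ equals $\bar\nu$ for some $\nu\in N_s'$. If $s\ge2$, write $\eta=\nu_{s-1}(f)$ and take $\nu=\nu_s^+(x_1\cdots x_nf^2)$. If $s=1$, choose $f_i$ with $\varphi(f_i)=\eta(x_i)$ and take $\nu=\nu_1^+\big(\sum_i(x_1\cdots x_n/x_i)f_i^2\big)$. In both cases (4.1) gives $\bar\nu=\eta$.

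By (3.3) and descending induction on $s$, it follows that $F_s^\flat=N_{s-1}$. By (3.5), $\mathrm{gr}\,H^0(G_s)$ is generated in degree one. Hence
$$F_s=H^0(G_s),\qquad F_s\cap\mathfrak a^2\mathrm{St}_{n+1}=\mathfrak aF_s.$$

By (3.6), it remains to show that $N_s'$ contains $H^0(S\otimes W_s)$. By Nakayama's lemma it is enough to find, for each $\eta\in N_s$, an element $\nu\in N_s'$ with $\bar\nu=\eta$ and $\nu_y=0$.

Start with any $\nu\in N_s'$ such that $\bar\nu=\eta$. By (3.3), $\nu_y^\flat\in N_s=F_{s+1}^\flat$. Subtracting a suitable $\nu_s^+(y^{2^{s-1}}f)$ therefore makes $\nu_y^\flat=0$, and by (4.1) it does not change $\bar\nu$. Now $\nu_y\in\mathfrak aF_s$, so subtracting an element of $\mathfrak aN_s'$ makes $\nu_y=0$. By (3.4), this does not change $\bar\nu$ either. ∎

We now introduce the gaps in increasing order. Part (3) of the next statement is what allows the induction to continue.

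**Proposition 4.3.** *Let $\lambda_n=0$. There is a linear map $\kappa\colon H^0(L_\lambda)\to\mathbf Q^d(n)$ with the following properties.*

1. *$\kappa(\Delta(B))=[B]$ for every $\lambda$-block $B$.*
2. *$\kappa$ vanishes on $H^0(L_\lambda(-D_{[j]}))$ for $1\le j<r$.*
3. *Suppose that $0\le c<\lambda_1$ and that no gap exceeds $c$. For each $\nu\in H^0(L_\lambda\otimes W_{p(c)})$ there is a polynomial $f$ with $\kappa(\nu(v))=[v^{2^c}f]$ for all $v\in V$.*

*Proof.* We use induction on $r$, for all $n$ at once. The case $r=0$ is Lemma 4.1 and Proposition 4.2.

For $r>0$, put $k=k_r$ and $s=s_r$, and let $\lambda^+$ be obtained by inserting the part $k$. Its gaps are $k_1,\dots,k_{r-1}$, with the same numbers $s_j$. Write $L^+$ and $\kappa^+$ for its line bundle and map.

Let $\mathrm{pr}\colon\mathbf P(n+1)\to\mathbf P(n)$ take the coefficient of $y^{2^k-1}$. It commutes with the Steenrod squares, because $\binom{2^k-1-i}{i}$ is even for $i>0$. Apply (3) for $\lambda^+$ with $c=k$, together with Corollary 3.3(3). This shows that $\kappa^+$ sends sections of $L^+(-E_{s+1})$ to classes of multiples of $y^{2^k}$. Thus
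$$\mathrm{pr}\,\kappa^+\text{ vanishes on }H^0(L^+(-E_{s+1})).\tag{4.2}$$

Put $\Theta=E_1+\dots+E_s+\sum_{j<r}E_{s_j}$ and
$$\mathcal L=L^+(-\Theta)=\pi^*(L_1\cdots L_sL_{s_1}\cdots L_{s_{r-1}})\otimes L_{s+1}^+\cdots L_n^+.$$
Then $\mathcal L|_E=L_\lambda$. A section of $\mathcal L$ has degree at most $2^n-2^s$ in $t$, and its restriction to $E$ is the coefficient of $t^{2^n-2^s}$. For a $\lambda$-block $B$, the section $\Delta(By^{2^k-1})$ of $\mathcal L$ restricts to $\Delta(B)$. By Corollary 3.3(1), every $\sigma\in H^0(L_\lambda)$ therefore has a lift $\sigma^+\in H^0(\mathcal L)$.

We claim that $\sigma^+\in H^0(L^+(-E_{s+1}))$ if $\sigma=0$, or if $r\ge2$ and $\sigma$ vanishes on $D_{[r-1]}$. Put $s_0=0$. By (3.1), it suffices to show that $\sigma^+$, as a section of $\mathcal L$, vanishes on $D_\Gamma$ whenever $y\in\Gamma$ and $s_{r-1}<\dim\Gamma\le s+1$.

The case $\dim\Gamma=1$ occurs only for $r=1$, and is then the hypothesis $\sigma=0$. Otherwise $\mathcal L|_{D_\Gamma}$ is pulled back from $D_{\Gamma/y}$, since $L_a^+|_{D_\Gamma}$ comes from $X(V^+/\Gamma)$ for $a\ge\dim\Gamma$. As $\pi_*\mathcal O=\mathcal O$, the section $\sigma^+|_{D_\Gamma}$ is also a pull-back. It is determined by its restriction to $D_\Gamma\cap E\cong D_{\Gamma/y}$, where $\sigma$ vanishes. This proves the claim.

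By (4.2), the formula $\kappa(\sigma)=\mathrm{pr}\,\kappa^+(\sigma^+)$ is independent of the lift. It satisfies (1), and it satisfies (2) for $j=r-1$.

Now let $j<r-1$. By (2.2), $L_\lambda(-D_{[j]})=LY_{s_{j+1}}$, where $L$ still contains the factor $L_{s_r}$. By Corollary 3.3(1) and (2), its sections are spanned by products $\sigma_0\Delta_A$, where $\dim A=s$ and $\sigma_0\in H^0(L_\lambda L_s^{-1}(-D_{[j]}))$. The polynomial
$$\sum_{u\in A}\frac{\Phi(t)}{t+u}=\frac{\Delta_A\,\Phi(t)}{\prod_{u\in A}(t+u)}\tag{4.3}$$
has degree $2^n-2^s$ and leading coefficient $\Delta_A$. By Lemma 3.1, its product with $\sigma_0$ is a lift of $\sigma_0\Delta_A$ to a section of $\mathcal L(-\pi^*D_{[j]})$.

As a section of $L^+$, this lift vanishes on every $D_\Gamma$ with $s_j\le\dim\Gamma\le s_{j+1}$. For $y\in\Gamma$ this is because $\Theta\ge E_s$, and for $y\notin\Gamma$ it is because $\pi(D_\Gamma)\subseteq D_{[j]}$. So $\kappa^+$ kills it, which proves (2).

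For (3), put $a=p(c)$, so that $s\le a<n$. By Corollary 3.3(1) we may take $\nu=\eta\Delta_A\mu$. Here $\eta\in N_a$, $\dim A=s$, and $\mu$ is a product of Moore determinants of sizes $s_1,\dots,s_{r-1}$. By (3.7), choose $\xi\in N_{a+1}^+$ with $\bar\xi=\eta$, and put
$$\nu^+=\mu\sum_{u\in A}T_u\xi\in H^0(L^+\otimes W_{a+1}^+).$$
The component $\xi_y$ has degree less than $2^n-2^a\le2^n-2^s$. By (3.4), (4.3) and Lemma 3.1(3), $\nu^+(v)$ is a lift of $\nu(v)$ for each $v\in V$. The partition $\lambda^+$ has $a+1$ parts which are at most $c$, so $\kappa^+(\nu^+(v))=[v^{2^c}f]$ for some $f$. Applying $\mathrm{pr}$ gives (3). ∎

We can now prove the main result.

**Theorem 4.4.** *For every $n$ and every row-regular degree $d$, the rule $[B]\mapsto\Delta(B)|_{Z_\lambda}$ on $\lambda$-blocks defines an isomorphism of $G$-modules*
$$\mathbf Q^d(n)\cong H^0(Z_\lambda,L_\lambda).$$
*In particular, a sum $f$ of semistandard $\lambda$-blocks is hit if and only if $\Delta(f)$ vanishes on $Z_\lambda$.*

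*Proof.* Kameko's isomorphism removes a full first column, and changes neither $\Delta(B)$ nor $Z_\lambda$. So we may assume $\lambda_n=0$.

By Theorem 2.1, $\kappa$ is onto. It is also equivariant, because modulo left lower blocks $G$ acts on the $\lambda$-blocks as on $\bigotimes_c\Lambda^{n-p(c)}V$. By Propositions 3.4 and 4.3, $\kappa$ factors through $H^0(Z_\lambda,L_\lambda)$. It remains to show that $\Delta(f)$ vanishes on $Z_\lambda$ whenever a sum $f$ of $\lambda$-blocks is hit.

For $r=0$ this is Lemma 4.1. Suppose there is one gap $k$, so that $s_1=k$. Then $fy^{2^k-1}$ is hit modulo multiples of $y^{2^k}$. Hence $\varphi^+(fy^{2^k-1})\in H^0(G_{k+1})$ has degree less than $2^n-2^k$. Its coefficient of $t^{2^n-2^k}$ is $\Delta(f)$, which is therefore zero. The theorem now holds for all partitions with at most one gap.

In general, a geometric point of $Z_\lambda$ lies in a stratum $\prod_iX_{n_i}$ which divides $\lambda$ into segments $\lambda^{(i)}$ with at most one gap each. After applying an element of $G$, the stratum is defined by a coordinate flag, which divides the variables into corresponding groups.

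By the case already proved, evaluation at the $i$th component of the point defines a linear form $\theta_i$, over $\overline{\mathbb F}_2$, on polynomials in the $i$th group. It vanishes on hit polynomials. By the Cartan formula, so does $\theta=\bigotimes_i\theta_i$.

Split a $\lambda$-block as $B=\prod B_i$ according to the groups. If $\theta(B)\ne0$, then by Theorem 2.1 no $B_i$ is left lower than the $\lambda^{(i)}$-blocks. Since $\omega$-vectors add, each $B_i$ must be a $\lambda^{(i)}$-block.

On the other hand, the description of $U_s$ on the boundary shows that $\Delta(B)$ restricts on the stratum to $\prod\Delta(B_i)$ if each $B_i$ is a $\lambda^{(i)}$-block, and to zero otherwise. So $\theta(B)$ is the value of $\Delta(B)$ at the point. Since $\theta(f)=0$ and $Z_\lambda$ is reduced, the proof is complete. ∎

Evaluations at geometric points span the dual of $H^0(Z_\lambda,L_\lambda)$ over $\overline{\mathbb F}_2$. The proof therefore also describes the dual of the cohits.

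**Corollary 4.5.** *The space $\mathbf K^d(n)$ is spanned by the $G$-translates of the products $\mathbf K^{e_1}(n_1)\otimes\dots\otimes\mathbf K^{e_m}(n_m)$. These are taken over all divisions of $\lambda$ into consecutive segments with at most one gap each, where the $i$th segment has $n_i$ parts and degree $e_i$.*

## 5 Induced Steinberg representations

For $b\ge k\ge1$ define a $GL(b,\mathbb F_2)$-module
$$C(b,k)=H^0\big(X_b,\,RL_k(-D_k-\dots-D_{b-1})\big).$$
Put $C(0,0)=\mathbb F_2$, and $C(b,0)=0$ for $b>0$. Thus $C(k,k)=\mathrm{St}_k$. For $b>k$ the line bundle is $RL_{k-1}^2Y_{b-1}^2$, by (2.2) and $L_{b-1}^{-1}\cong Y_{b-1}$. By Corollary 3.3(2) it has no higher cohomology.

**Proposition 5.1.** *The module $\mathbf Q^d(n)$ has a filtration indexed by the sequences $c$ of Theorem 1.1. The factor for $c$ is parabolically induced from*
$$\bigotimes_{j=1}^rC(c_j-c_{j-1},\,s_j-c_{j-1})\otimes\mathrm{St}_{n-c_r}.$$
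*The factor with $c_j=s_j$ for all $j$ is the quotient given by restriction to $\bigcap_jD_{s_j}$.*

*Proof.* Consider a monomial in the local equations of $D_1,\dots,D_{n-1}$. Let $c_j$ be the least $z\ge s_j$ whose equation does not occur in it, counting $z=n$ as absent. The monomial survives on $Z_\lambda$ exactly when $c_j\le s_{j+1}$ for all $j<r$. Multiplication can only increase the $c_j$.

It follows that $\mathcal O_{Z_\lambda}$ has a $G$-stable filtration with quotients
$$\mathcal O_{\bigcap_jD_{c_j}}\Big(-\sum_j\sum_{s_j\le z<c_j}D_z\Big),$$
where $D_n$ means $X$. The interlacing sequences which do not occur are those with $c_{j-1}=s_j<c_j$ for some $j$, and for these the stated factor is zero.

Tensor with $L_\lambda$. On each component of the stratum we obtain the external product of the bundles defining the stated modules. They have no higher cohomology, so Theorem 4.4 gives the result. ∎

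**Proposition 5.2.** $\dim C(b,k)=g(b,k)$.

*Proof.* Put $\vartheta=w/(1-w)$, and write $[w^j]$ for a coefficient. By (2.1) and the blow-up formula, $R(-D)$ is the canonical bundle of $X_b$. Hence $\chi(X_b,R(jH-D))=\binom{j-1}{b-1}$. Filtering $\mathcal O_X$ by the ideals $\mathcal O(-D_1-\dots-D_z)$ gives
$$\chi(X_n,R(jH))=[w^j]\sum_{b=0}^n\begin{bmatrix}n\\b\end{bmatrix}\gamma_{n-b}\,\vartheta^b\qquad(j\ge0),\tag{5.1}$$
where the case $j=0$ is Theorem 3.2.

We prove by induction on $n$ that
$$\chi\big(X_n,R(c(H-D))\big)=(-1)^{n-1}\gamma_n\,[w^c]\vartheta^n\qquad(c\ge1).\tag{5.2}$$
Fix $k\ge1$, put $\beta_e=2^{k-e}-1$, and consider
$$M_{n,k}=R\Big(\beta_0H-\sum_{1\le e<\min(k,n)}\beta_eD_e\Big).$$
By (2.1), this is $RL_k$ if $k\le n$, and $R(\beta_n(H-D))$ if $k>n$.

Starting from $R(\beta_0H)$, subtract the copies of $D_1$, then those of $D_2$, and so on, one at a time. By (2.2), the normal bundle of a component $X_e\times X_{n-e}$ of $D_e$ is $\mathcal O(H-D)\boxtimes\mathcal O(-H)$. The successive quotients on this component are therefore
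$$R\big((\beta_e-j)(H-D)\big)\boxtimes R(jH),\qquad0\le j<\beta_e.$$
Using (5.1), and (5.2) for $e<n$, we obtain
$$\chi(M_{n,k})=\sum_{b=1}^n\begin{bmatrix}n\\b\end{bmatrix}\gamma_{n-b}\sum_{0\le e<\min(k,n)}(-1)^e\gamma_e\begin{bmatrix}b\\e\end{bmatrix}\binom{2^{k-e}-2}{b-1}.\tag{5.3}$$

The last binomial coefficient is a polynomial in $2^{-e}$ of degree $b-1$. The identity
$$\sum_{e=0}^b(-1)^e\gamma_e\begin{bmatrix}b\\e\end{bmatrix}w^e=\prod_{i=0}^{b-1}(1-2^iw)$$
shows that the inner sum in (5.3) is zero when it is taken over all $0\le e\le b$.

If $k>n$, the only missing term has $b=e=n$. This gives (5.2) for $c=\beta_n$. Both sides are polynomials in $c$, and there are infinitely many such values, so (5.2) follows.

If $k\le n$, the terms with $b<k$ vanish, and
$$\chi(X_n,RL_k)=\sum_{b=k}^n\begin{bmatrix}n\\b\end{bmatrix}\gamma_{n-b}\,g(b,k).$$
Filtering by the ideals $\mathcal O(-D_k-\dots-D_z)$ gives the same formula with $\dim C(b,k)$ in place of $g(b,k)$. Induction on $n$ completes the proof. ∎

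Theorem 1.1 follows from Propositions 5.1 and 5.2.

*Proof of Corollary 1.2.* We have $g(b,k)\ge0$ and $g(k,k)=\gamma_k$. Also $g(b,k)=0$ if $k\le1$ and $b>k$. Completing the sum for $g(k+1,k)$ by its terms $e=k$ and $e=k+1$ gives zero, so
$$g(k+1,k)=\gamma_k\left(\frac{3\cdot5\cdots(2k+1)}{k!}-(2^{k+1}-1)\right).\tag{5.4}$$
This is positive for $k\ge2$.

By the proof of Theorem 4.4, the translates of the dual spike are the evaluations at the points of $X$ given by complete rational flags. These points lie in $\bigcap_jD_{s_j}$. On each component of this intersection the sections form an irreducible tensor product of Steinberg modules, so they are determined by their values at these points. Hence the translates span exactly the dual of the factor $c=(s_1,\dots,s_r)$ in Proposition 5.1.

Put $s_0=0$ and $s_{r+1}=n$. Suppose another sequence $c$ contributes, and take the first $j$ with $c_j>s_j$. Then $s_j<s_{j+1}$ and $s_j-s_{j-1}\ge2$. These inequalities say precisely that a difference 2 between parts is followed by a difference 1. Conversely, if they hold, the sequence with $c_j=s_j+1$ and all other $c_i=s_i$ contributes, by (5.4). This proves (1), and (2) is a special case.

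In (3) we have $s_1=1$, which forces $c_1=1$. The remaining sum is $2^n-1$ times the formula for $(\lambda_1,\dots,\lambda_{n-1})$.

In (4), Theorem 1.1 and (5.4) give
$$\dim\mathbf Q^d(n)=\gamma_{n-1}\,\frac{3\cdot5\cdots(2n-1)}{(n-1)!}.$$
By Weyl's dimension formula, this is the number of semistandard tableaux of shape $\lambda$ with entries at most $n$. The spanning set of Theorem 2.1 is therefore a basis. ∎
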